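\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\title{Hyperbolic Hamiltonian Monodromy around an Isolated Singular Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monodromy theorem states that the local monodromy of a holomorphic family has only roots of unity as eigenvalues. The known Hamiltonian monodromies around an isolated critical value of a real-analytic integrable system have the same property. We show that it fails in general. For each $k\geq5$, we give two explicit commuting polynomials on $\R^4$ with an isolated singular point. They extend to a proper analytic system with no other singular point, whose monodromy is a hyperbolic matrix of trace $2-k$. We also find hyperbolic local monodromy in an algebraically completely integrable system on a closed four-manifold.
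\end{abstract}
\maketitle

\section{Introduction}

Let an integrable system with two degrees of freedom be given by a proper energy-momentum map with connected fibers. Over a loop of regular values, the Liouville tori form a bundle. The action of the loop on their homology is the Hamiltonian monodromy, an obstruction to global action variables \cite{duist}. A loop which encloses several critical values can have an arbitrary monodromy in $SL(2,\Z)$ \cite{CZ}. A small loop around a single critical value gives an invariant of the singular fiber, which we call its \emph{local monodromy}. A basic problem of the theory is to know what this invariant can be.

The answer is known for non-degenerate singularities: a focus-focus fiber has a unipotent monodromy \cite{matveev,zung}. The fractional monodromy of the $m:-n$ resonances is unipotent too, and is governed by a circle action \cite{NSZ,EB,ME}. Degenerate examples without such an action come from holomorphic functions of two variables, whose real and imaginary parts commute \cite{flaschka,BC}. When the fibers are tori, their monodromies are those of Kodaira's list \cite{kodaira}. One of them, the $A_2$ singularity with monodromy of order six, has recently been found in a reduced Tavis-Cummings system \cite{EGMS}. A survey of the subject is given in Ref. \cite{MBE}, and the description of the singularities of algebraically integrable systems is one of the open problems of Ref. \cite{BMMT}.

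In all these cases the matrix is \emph{quasi-unipotent}, i.e., its eigenvalues are roots of unity. Complex geometry suggests a reason. Hamiltonian monodromy can often be computed as a Gauss-Manin monodromy \cite{audin,GSM}. Sugny, Marde\v{s}i\'c, Pelletier, Jebrane and Jauslin showed that this remains true for fractional monodromy, and asked how the picture extends to other singularities \cite{SMPJJ}. By the monodromy theorem, the Gauss-Manin monodromy of a one-parameter degeneration is always quasi-unipotent \cite{landman,AGZV}. This theorem is false for arbitrary real polynomial maps $\R^4\to\R^2$ \cite{perron}, but commuting polynomials are very special. To our knowledge, no analytic integrable system with an isolated singular point was known to violate it.

We prove here that there is no monodromy theorem for real integrable systems. We construct commuting polynomials on $\R^4$ with an isolated singular point and a hyperbolic local monodromy, of any trace $\leq-3$ (Theorem \ref{main}). Up to sign and conjugation over $\Q$, every hyperbolic element of $SL(2,\Z)$ is obtained. These singular fibers are not topologically equivalent to holomorphic ones, and no action variable near them is even finitely valued. Algebraic complete integrability does not restore quasi-unipotence: the same phenomenon occurs in a real projective family of abelian surfaces (Theorem \ref{alg}).

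Several ingredients are classical. The variables are separated as in the Jacobi-Mumford and Sklyanin constructions \cite{mumford,sklyanin}. The resulting curves are the Seiberg-Witten curves of $SU(3)$ with $2k$ flavors \cite{HO,GMMM}. Closing up a local model by means of time coordinates is standard for focus-focus points \cite{san}, and we read the monodromy from the motion of ramification points as in Refs. \cite{SMPJJ,GSM}. The new point is a real form of the system whose phase space is $\R^4$ and whose complex discriminant produces no real critical value except the origin.

The article is divided as follows. Section \ref{real} defines the polynomials, describes their singular fiber and builds the proper system. Section \ref{complex} computes the monodromy in the complex domain and treats the algebraically integrable example. Section \ref{conc} states what is left open.

\section{The real system}\label{real}

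Throughout the paper, an integrable system is a real-analytic map $F=(F_1,F_2)$ on a real-analytic symplectic four-manifold, with $\{F_1,F_2\}=0$. Its values are written $c=(a,b)$. The letter $D$ denotes a small open disc centered at $c=0$, and $D^*=D\setminus\{0\}$.

The Hamiltonian vector fields $X_j$ are defined by $\iota_{X_j}\omega=dF_j$. On the regular part of each fiber, the coframe dual to $(X_1,X_2)$ is a closed $\R^2$-valued form $\theta=(\theta_1,\theta_2)$. Integration of $\theta$ identifies the first homology group of a regular torus with its period lattice. The local monodromy is the monodromy of these lattices over $D^*$, up to conjugation in $GL(2,\Z)$.

\subsection{The energy-momentum map}

We identify $T^*\R^2$ with $\C^2$ by $s=q_1+iq_2$, $t=p_2+ip_1$, so that
\[
\omega=dq_1\wedge dp_1+dq_2\wedge dp_2=\im(ds\wedge dt).
\]
We fix an integer $k\geq5$, set $\alpha=st$ and $\beta=s^k$, and introduce two polynomials in an auxiliary variable $\lambda$:
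\begin{equation}\label{Upsi}
U(\lambda)=(\lambda-\alpha)(\lambda-\bar\alpha)+|\beta|^2,\qquad
\psi(\lambda)=t^k(\lambda-\bar\alpha)-\bar\beta\sum_{j=0}^{k-1}\alpha^j\lambda^{k-1-j}.
\end{equation}
A star on a polynomial or a power series means that its coefficients are conjugated. The map $F$ is defined by a Euclidean division:
\begin{equation}\label{defF}
\psi(\lambda)+\psi^*(\lambda)-\lambda^3\equiv F_1+F_2\lambda \pmod{U(\lambda)}.
\end{equation}
Since $U$ is real and monic, $F_1$ and $F_2$ are real polynomials in $(q_1,q_2,p_1,p_2)$. They vanish at the origin. They are invariant under the symplectic action of $\Z_k$ generated by $(s,t)\mapsto(e^{2\pi i/k}s,e^{-2\pi i/k}t)$, which is free outside the origin.

\begin{theorem}\label{main}
Let $k\geq 5$.
\begin{enumerate}
\item The polynomials $F_1$ and $F_2$ commute, and the origin is an isolated critical point of $F$.
\item The restriction of $F$ to a neighborhood of the origin extends to a proper real-analytic integrable system $M\to D$ with connected fibers and no other critical point. Its singular fiber is a wedge of $k$ two-spheres.
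\item The local monodromy of this system is
\[
A_k=\begin{pmatrix}1&1\\-k&1-k\end{pmatrix}.
\]
It has trace $2-k\leq-3$, and its eigenvalues are real and irrational.
\end{enumerate}
\end{theorem}

The proof requires several lemmas and ends in Sec. \ref{GM}.

\subsection{Separation of variables}

The first lemma will be used for both theorems. We consider a convergent complex power series $\varphi$ and the associated family $p_c$:
\begin{equation}\label{phi}
\varphi(x)=x^3+i\kappa x^k+O(x^{k+1}),\quad \kappa\in\R\setminus\{0\},\qquad p_c(x)=\varphi(x)+bx+a.
\end{equation}

\begin{lemma}\label{roots}
If $\varepsilon>0$ is small enough, then for every $c\in\R^2$ the function $p_c$ has no multiple zero in $0<|x|\leq\varepsilon$, and no common zero with $p_c^*$ there.
\end{lemma}

\begin{proof}
The second claim follows from $p_c-p_c^*=2i\kappa x^k(1+O(x))$. At a small multiple zero $x\neq0$, with $y=x^{k-3}$, we would have
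\begin{align*}
b&=-\varphi'(x)=-3x^2\Big(1+\tfrac{ik\kappa}{3}\,y+O(xy)\Big),\\
a&=x\varphi'(x)-\varphi(x)=2x^3\Big(1+\tfrac{i(k-1)\kappa}{2}\,y+O(xy)\Big).
\end{align*}
This gives
\[
-\frac{3a}{2b}=x\,(1+O(x)),\qquad -\frac{27a^2}{4b^3}=1-i\kappa y+O(xy).
\]
Both left-hand sides are real. By the first relation, $\im y=O(|xy|)$. By the second, $\re y=O(|xy|)$. This is impossible for small $x\neq0$.
\end{proof}

For $s\neq0$, the polynomial $U$ has one root $x$ in the upper half-plane $\mathbb H$. We set
\begin{equation}\label{xuw}
x=\re\alpha+i\sqrt{(\im\alpha)^2+|\beta|^2},\qquad u=\frac{x-\bar\alpha}{\beta},\qquad w=x^k\Big(u+\frac1u\Big).
\end{equation}

\begin{lemma}\label{sep}
The map $(x,u)$ is a diffeomorphism from $\{s\neq0\}/\Z_k$ onto $\mathbb H\times\C^*$. In these coordinates, $F=c$ if and only if
\begin{equation}\label{curve}
x^k\Big(u-\frac1u\Big)=q_c(x),\qquad\text{where } q_c(x)=x^3+bx+a.
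\end{equation}
In the variables $(x,w)$, this is the curve $w^2=q_c(x)^2+4x^{2k}$, and on it
\begin{equation}\label{theta}
\theta=\frac1k\Big(\im\frac{dx}{w},\ \im\frac{x\,dx}{w}\Big).
\end{equation}
Moreover, statement (1) of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
The functions $(\alpha,\beta)\in\C\times\C^*$ are coordinates on $\{s\neq0\}/\Z_k$. With $\ell=\ln|u|$, Eqs. (\ref{xuw}) are equivalent to
\begin{equation}\label{inv}
\re x=\re\alpha,\quad \im x=|\beta|\cosh\ell,\quad \im\alpha=|\beta|\sinh\ell,\quad \arg u=\frac\pi2-\arg\beta .
\end{equation}
These relations can be solved smoothly for $(\alpha,\beta)$, which proves the first claim. They also give $d\im x\wedge d\ell=-d\im\alpha\wedge d\ln|\beta|$. Hence
\begin{equation}\label{omega}
\im\Big(dx\wedge\frac{du}{u}\Big)=-\im\Big(d\alpha\wedge\frac{d\beta}{\beta}\Big)=k\omega .
\end{equation}

The sum in Eq. (\ref{Upsi}) equals $(\lambda^k-\alpha^k)/(\lambda-\alpha)$. Using $\beta t^k=\alpha^k$ and $|\beta|^2\equiv-(\lambda-\alpha)(\lambda-\bar\alpha)$, we find
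\[
\beta\psi\equiv(\lambda-\bar\alpha)\lambda^k,\qquad \bar\beta\psi^*\equiv(\lambda-\alpha)\lambda^k\pmod U .
\]
Therefore $\psi(x)=x^ku$ and $\psi^*(x)=-x^k/u$. Evaluating Eq. (\ref{defF}) at $x$ gives Eq. (\ref{curve}), which determines the real pair $(a,b)$ because $x\notin\R$. On this curve, $w^2=q_c^2+4x^{2k}$ and $u=(q_c+w)/(2x^k)$.

Differentiation of Eq. (\ref{curve}) on the phase space yields
\begin{equation}\label{dF}
dF_1+x\,dF_2=w\,\frac{du}{u}+\Big(\frac{k\,q_c(x)}{x}-q_c'(x)\Big)dx .
\end{equation}
Where $w\neq0$, Eq. (\ref{omega}) thus becomes
\[
k\omega=\im\frac{dx}{w}\wedge dF_1+\im\frac{x\,dx}{w}\wedge dF_2 .
\]
It follows that $\omega\wedge dF_1\wedge dF_2=0$ on a dense set, so $\{F_1,F_2\}=0$. Equation (\ref{theta}) follows as well.

The right-hand side of Eq. (\ref{dF}) is a complex linear form in $(dx,du)$, so $dF$ has rank two unless this form vanishes. If it vanishes, then $w=0$, hence $q_c(x)=\pm2ix^k$ and $q_c'(x)=\pm2ikx^{k-1}$. Then $x$ or $\bar x$ is a multiple zero of $q_c+2ix^k$. Lemma \ref{roots}, with $\varphi=x^3+2ix^k$, excludes this when $|x|^2=|\alpha|^2+|\beta|^2$ is small. Finally, near the plane $s=0$, Eq. (\ref{defF}) gives
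\begin{equation}\label{plane}
F_1=-2\re(\bar s\,\bar t\,t^k)+O(|s|^2),\qquad F_2=2\re t^k+O(|s|^2).
\end{equation}
So $dF$ has rank two at the points $(0,t)$ with $t\neq0$, and vanishes at the origin.
\end{proof}

\subsection{The singular fiber}

Let $L=F^{-1}(0)\subset\C^2$. Every small closed ball $B$ centered at the origin has a boundary transverse to $L$, and $L\cap B$ is a cone over the link $K=L\cap\partial B$ \cite[\S2]{milnor}. A bar over a set will denote its quotient by $\Z_k$.

\begin{lemma}\label{central}
If $B$ is small enough, $\theta$ has a primitive $\tau$ on $(L\cap B\setminus\{0\})/\Z_k$ which maps this surface diffeomorphically onto the closed exterior of a Jordan curve in $\R^2$. In particular, $\bar K$ is a single circle.
\end{lemma}

\begin{proof}
We start with a small ball $B_0$ and set $E=(L\cap B_0\setminus\{0\})/\Z_k$. On the part of $E$ where $s\neq0$, we have $w=\pm w_0(x)$ with $w_0=x^3(1+4x^{2k-6})^{1/2}$. Since $k\geq5$, the pair of forms $(1,x)\,dx/w_0$ has a primitive
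\[
\Phi(x)=\Big(-\frac1{2x^2},\,-\frac1x\Big)+\text{(a real convergent power series)}.
\]
We define $\tau=\pm\frac1k\im\Phi(x)$ on the branch $w=\pm w_0$. Then $d\tau=\theta$, and
\begin{equation}\label{tau}
k\tau=\pm\im x\,\Big(\frac{\re x}{|x|^4}+O(1),\ \frac1{|x|^2}+O(1)\Big).
\end{equation}
In particular, $\tau_2\neq0$ where $s\neq0$.

By Eq. (\ref{plane}), the rest of $E$ consists of two arcs, on which $s=0$ and $t^k$ is purely imaginary. Let $v\lambda+v_0$ be the remainder of the real polynomial $-i(\psi-\psi^*)$ modulo $U$. The function $v$ is a polynomial on $\R^4$, and $v=2\im t^k\neq0$ on the two arcs. For $s\neq0$ we have $vx+v_0=-iw$, so that
\[
v\im x=-\re w .
\]
When a point of $E$ approaches one of the arcs, $x\to0$ and $v$ has a non-zero limit. Hence $\im x=O(|x|^3)$ and $v\im x=\mp(\re x)^3(1+o(1))$. By Eq. (\ref{tau}), $\tau$ extends continuously to the arcs with the value $(-1/(kv),0)$. Its difference with a local primitive of $\theta$ is continuous and locally constant off the arcs. Thus $\tau$ is a primitive of $\theta$ on all of $E$, and a local diffeomorphism.

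Let $O=\{|\tau|>R\}\subset\R^2$, where $R$ exceeds the maximum of $|\tau|$ on $\partial E$. A path in $O$ is lifted to $E$ by following a time-dependent linear combination of $X_1$ and $X_2$. The lift can reach neither $\partial E$ nor the origin, which is an equilibrium. So $\tau$ is a covering over $O$. A point $(\tau_1,0)$ with $\tau_1$ large has exactly one preimage, because this preimage lies on the arcs, where $v$ determines $t^k$. The covering is therefore a diffeomorphism.

Next, $|\tau(z)|\to\infty$ when $z\in E$ tends to the origin. Suppose that $z_n\to0$ with $\tau(z_n)$ bounded, and fix $\tau_*\in O$. Flowing from $z_n$ during the bounded time $\tau_*-\tau(z_n)$, we obtain points which still tend to the origin. But all of them equal the unique preimage of $\tau_*$, a contradiction.

For a small enough $B\subset B_0$, the map $\tau$ thus embeds $(L\cap B\setminus\{0\})/\Z_k$ as a non-empty closed subset of $\R^2$. Each component is a half-open annulus, so its image is the closed exterior of its boundary curve. Two such images would overlap. Hence there is only one component.
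\end{proof}

\subsection{Construction of the proper system}

We take $\varphi=x^3+2ix^k$, so that $q_c^2+4x^{2k}=p_cp_c^*$. By Rouch\'e's theorem, $p_c$ has three zeros in $|x|<\varepsilon$ for $c\in D$. If $a\neq0$, Lemma \ref{roots} shows that $p_cp_c^*$ has there six simple non-real zeros, three of which lie in $\mathbb H$. The Riemann surface
\begin{equation}\label{Sigma}
\Sigma_c=\{(x,w):\ w^2=p_c(x)p_c^*(x),\ |x|<\varepsilon,\ \im x>0\}
\end{equation}
is then connected, of genus one, and has one end. We define its group of periods by
\begin{equation}\label{per}
\mathcal P_c=\Big\{\Big(\im\oint_\gamma\frac{dx}{w},\ \im\oint_\gamma\frac{x\,dx}{w}\Big):\ \gamma\in H_1(\Sigma_c,\Z)\Big\}\subset\R^2 .
\end{equation}
We fix a ball $B$ as in Lemma \ref{central}, on which $|x|<\varepsilon$ and the origin is the only critical point. We shrink $D$ whenever necessary.

\begin{lemma}\label{closing}
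The system on $B\cap F^{-1}(D)$ extends to a proper real-analytic integrable system $M\to D$ with no other critical point. The action of $\Z_k$ extends, and is free outside the origin. The singular fiber is a wedge of $k$ spheres. For $c\neq0$, the fiber $T_c$ is a connected torus. For $a\neq0$, the period lattice of $\bar T_c=T_c/\Z_k$ is $\frac1k\mathcal P_c$.
\end{lemma}

\begin{proof}
Let $N_c=F^{-1}(c)\cap B$. By transversality, the curves $\partial\bar N_c$ form a trivial bundle over $D$, so each of them is one circle. For $c\neq0$, $\bar N_c$ is a compact oriented surface with connected boundary, so $\partial\bar N_c$ is homologous to zero in $\bar N_c$. Hence $\theta$ has no period along this circle, and the cyclic covering $N_c\to\bar N_c$ is trivial over it. By continuity, both facts hold for $c=0$. Thus $K$ has $k$ components $K_1,\dots,K_k$, which are permuted cyclically.

We choose an analytic Lagrangian section of $F$ through a point of $K_1$. Integrating $\theta$ along the fibers from this section gives a single-valued analytic map $\tau$ on a neighborhood of $K_1$. By Liouville's theorem, $(F,\tau)$ is a local diffeomorphism to $D\times\R^2$ and
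\[
\omega=d\tau_1\wedge dF_1+d\tau_2\wedge dF_2 .
\]
By Lemma \ref{central}, $(F,\tau)$ is injective on $K_1$, hence on a neighborhood of $K_1$. It sends the component of $\partial N_c$ close to $K_1$ to a Jordan curve $J_c\subset\R^2$, and $N_c$ lies on the exterior side of $J_c$. Along this part of the boundary, we attach the set
\[
W=\{(c,\tau)\in D\times\R^2:\ \tau\text{ belongs to the closed disc bounded by }J_c\}.
\]
It carries the form $d\tau_1\wedge da+d\tau_2\wedge db$ and the map $(c,\tau)\mapsto c$. The coordinates $(F,\tau)$ provide analytic symplectic charts along the seam. Using the action of $\Z_k$, we attach a copy of $W$ near each $K_j$. The result is an analytic symplectic manifold $M$ without boundary, with a proper integrable system on it. The fiber over $c$ is $N_c$ with $k$ discs attached. For $c=0$, this is a wedge of $k$ spheres.

Now let $a\neq0$. By Eq. (\ref{plane}), $N_c$ does not meet the plane $s=0$, so Lemma \ref{sep} embeds $\bar N_c$ in $\Sigma_c$. The latter is connected and not compact, so $\bar N_c$ has no closed component and is connected. The closed surface $\bar T_c$ is obtained from it by attaching one disc. It carries the frame $(X_1,X_2)$, and is therefore a torus. The inclusions induce maps
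\[
H_1(\bar T_c,\Z)\ \xleftarrow{\ \sim\ }\ H_1(\bar N_c,\Z)\ \longrightarrow\ H_1(\Sigma_c,\Z).
\]
The second one is also an isomorphism, because it preserves up to sign two unimodular intersection forms of rank two. Equation (\ref{theta}) gives the period lattice.

It remains to prove that $T_c$ is connected, and it suffices to do so for one $c\neq0$. Over $\bar N_c$, the covering is obtained by extracting the $k$-th root of $\beta$. By Eq. (\ref{inv}), we only need a loop in $\Sigma_c$ along which $u$ has winding number one. Take $c=(r^3,0)$ with $r>0$ small, and $x=r\xi$. Equation (\ref{curve}) becomes
\[
\frac{\xi^3+1}{\xi^k}=r^{k-3}\Big(u-\frac1u\Big).
\]
The left-hand side is a local coordinate at $\xi=e^{i\pi/3}$. For small $r$, the equation can thus be solved continuously for $\xi$ along the whole circle $|u|=1$, and this gives the required loop.
\end{proof}

\section{Computation in the complex domain}\label{complex}

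\subsection{Idea of the method}

Lemma \ref{closing} expresses the period lattice in terms of a Riemann surface with three ramification points. Along a loop around $c=0$, these points describe a braid. We first determine this braid. On the line $a=0$, one of the three points reaches the real axis and meets its conjugate, so that the complex curve becomes singular. We then show that the real periods are not affected by this crossing. The Hamiltonian monodromy is therefore given by the Picard-Lefschetz formula applied to the braid.

We work with a general series $\varphi$ of the form (\ref{phi}). For $c\in D$, let $Z_c$ be the unordered triple obtained from the three small zeros of $p_c$ by replacing each zero in the lower half-plane with its conjugate. It depends continuously on $c$. By Lemma \ref{roots}, its points are distinct for $c\neq0$. They lie in $\mathbb H$, except that one of them equals $0$ when $a=0$.

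\subsection{Motion of the ramification points}

We denote by $\sigma_1$ and $\sigma_2$ the standard generators of the braid group on three strands. They are the counterclockwise half-twists of the left pair and of the right pair.

\begin{lemma}\label{braid}
Along a counterclockwise loop around $c=0$, the braid described by $Z_c$ is conjugate to $\sigma_2^k\sigma_1$.
\end{lemma}

\begin{proof}
We define a loop $\Gamma=\Gamma_1\Gamma_2\Gamma_3$ by prescribing the roots of $q(\xi)=\xi^3+b\xi+a$:
\[
\begin{array}{llll}
\Gamma_1:& -2,\ 1\pm\mu, & (a,b)=(2-2\mu^2,\,-3-\mu^2), & \mu\text{ from }1\text{ to }0,\\
\Gamma_2:& -2\cos\chi,\ e^{\pm i\chi}, & (a,b)=(2\cos\chi,\,1-4\cos^2\chi), & \chi\text{ from }0\text{ to }\pi,\\
\Gamma_3:& 2,\ -1\pm\mu, & (a,b)=(2\mu^2-2,\,-3-\mu^2), & \mu\text{ from }0\text{ to }1.
\end{array}
\]
It turns once counterclockwise around the origin. We follow $c=(r^3a,r^2b)$ with $(a,b)\in\Gamma$ and $r>0$ small, and we use the variable $\xi=x/r$.

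As $r\to0$, the points of $Z_c$ converge uniformly to the roots of $q$, reflected into the closed upper half-plane. Let $\zeta_0$ be the point close to the root listed first, and let $\zeta_1,\zeta_2$ be the other two. We claim that the argument of $d=\zeta_2-\zeta_1$ increases along $\Gamma$ by $(k-1)\pi$, up to an arbitrarily small error.

Write $\varphi=R+iS$, where $R$ and $S$ have real coefficients, and let $\eta=r^{k-3}$. The non-zero roots of $p_cp_c^*$ are the solutions of $G(\xi)=\pm i\eta$, where
\[
G(\xi)=\eta\,\frac{R(r\xi)+r^3(b\xi+a)}{S(r\xi)} .
\]
For $\xi\neq0$, the function $G$ is analytic in $(\xi,a,b,r)$ and is real for real $\xi$. At $r=0$, it equals $q(\xi)/(\kappa\xi^k)$. We fix a small $\chi_0>0$ and distinguish three regions.

(i) On $\Gamma_1$ and $\Gamma_3$ with $\mu\geq\chi_0$, we have $d=\pm2\mu+o(1)$. The argument of $d$ varies by $o(1)$.

(ii) On $\Gamma_2$ with $\chi_0\leq\chi\leq\pi-\chi_0$, the point $z=e^{i\chi}$ is a simple root of $q$, and $q'(z)=2i\sin\chi\,(3\cos\chi+i\sin\chi)$. The two solutions of $G=\pm i\eta$ close to $z$ differ by
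\[
d=\pm\frac{\eta\,\kappa\,e^{ik\chi}}{\sin\chi\,(3\cos\chi+i\sin\chi)}\,(1+o(1)).
\]
The argument of $d$ increases by $(k-1)\pi+O(\chi_0)+o(1)$.

(iii) On the two remaining intervals, $G$ has a real non-degenerate critical point close to $\xi=1$ or to $\xi=-1$. The Morse lemma with parameters gives a real-analytic increasing coordinate $y$, on a fixed neighborhood of this point, in which $G=\pm(y^2-g)$ with $g$ real. The solutions of $G=\pm i\eta$ in the upper half-plane are $y_2=\sqrt{g+i\eta}$, taken in the first quadrant, and $y_1=-\bar y_2$. Their difference is real and positive. Since $d\xi/dy$ has a positive real part on the segment which joins them, $\re d\neq0$ on the whole interval. By (i) and (ii), $d$ is nearly real at both ends of the interval. Its argument thus varies by $O(\chi_0)+o(1)$.

This proves the claim. The point $\zeta_0$ stays away from the segment $[\zeta_1,\zeta_2]$, so this segment can be shrunk towards its midpoint without changing the braid. Up to $o(1)$, the vector from $\zeta_0$ to the midpoint is $3$ on $\Gamma_1$, $3\cos\chi+i\sin\chi$ on $\Gamma_2$, and $-3$ on $\Gamma_3$. The pair therefore makes one counterclockwise half-turn around $\zeta_0$, and $k-1$ counterclockwise half-twists on itself. Initially, $\zeta_0$ is the leftmost point. The braid is thus $\sigma_2^{k-1}\sigma_1\sigma_2$, which is conjugate to $\sigma_2^k\sigma_1$.
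\end{proof}

\subsection{Hamiltonian monodromy from the Gauss-Manin monodromy}\label{GM}

In view of Sec. \ref{k3}, we allow the slightly more general equation $w^2=e\,p_cp_c^*$ in Eqs. (\ref{Sigma}) and (\ref{per}). Here $e(x,c)$ is analytic, has no zero for $|x|\leq\varepsilon$, and is positive for real $x$.

\begin{proposition}\label{lattice}
Let $\Lambda_c\subset\R^2$, $c\in D^*$, be a continuous family of lattices such that $\Lambda_c=\mathcal P_c$ for $a\neq0$. Its monodromy is conjugate to $A_k$.
\end{proposition}

\begin{proof}
Let $P_c(x)=\prod_{\zeta\in Z_c}(x-\zeta)$. The curves $E_c:\ y^2=P_c(x)$ form a locally trivial family over the whole of $D^*$. By the Picard-Lefschetz formula \cite{AGZV}, in a suitable basis of $H_1(E_c,\Z)$ the generators act as
\[
\sigma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
By Lemma \ref{braid}, the monodromy of $H_1(E_c,\Z)$ is conjugate to $A_k$. Orientation conventions play no role, since $A_k$ is conjugate to its inverse in $GL(2,\Z)$.

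The function $e\,p_cp_c^*/P_c$ is holomorphic in $x$, continuous in $(x,c)$, and has no zero on the contractible set $\{|x|<\varepsilon,\ \im x>0\}\times D$. We fix a continuous square root of it. Multiplying $y$ by this root identifies $\Sigma_c$ with the part of $E_c$ above the half-disc, with no ambiguity of sign. For $a\neq0$, we obtain isomorphisms
\[
H_1(E_c,\Z)\simeq H_1(\Sigma_c,\Z)\longrightarrow\Lambda_c .
\]
The period map on the right is injective because it maps $\Z^2$ onto a lattice. It remains to show that the periods of a flat class have the same limit on both sides of a point $c_0=(0,b_0)$ of $D^*$.

For $c$ near $c_0$, we write $Z_c=\{\zeta,\zeta',\zeta''\}$, where $\zeta=\xi+i\rho$ tends to $0$. A flat basis is given by the cycles above an arc from $\zeta$ to $\zeta'$ and an arc from $\zeta'$ to $\zeta''$. We let the first arc begin with the vertical segment from $\zeta$ to $\xi+ih$, where $h>0$ is small and fixed. The rest of the arcs stays away from the real axis, and its contribution is continuous in $c$.

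Near $x=0$, we have $w^2=((x-\xi)^2+\rho^2)\,g_c(x)$. The function $g_c$ is holomorphic, positive on the real axis and continuous in $c$. We set $f_c(x)=(1,x)/\sqrt{g_c(x)}$. The imaginary part of the integral along the vertical segment is
\[
\pm\int_\rho^h\frac{\im f_c(\xi+i\nu)}{\sqrt{\nu^2-\rho^2}}\,d\nu
=\pm\int_0^{\sqrt{h^2-\rho^2}}\frac{\im f_c(\xi+i\nu)}{\nu}\,d\nu',\qquad \nu=\sqrt{\nu'^2+\rho^2}.
\]
The sign is fixed by the value of $w$ at $\xi+ih$, which is continuous in $c$. Since $f_c$ is real on the real axis, the last integrand is bounded and continuous. The integral therefore has a limit as $c\to c_0$, independent of the sign of $a$.

The two families of lattices $H_1(E_c,\Z)$ and $\Lambda_c$ are thus isomorphic over $D^*$.
\end{proof}

We can now complete the proof of the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Statements (1) and (2) are contained in Lemmas \ref{sep} and \ref{closing}. By Lemma \ref{closing} and Proposition \ref{lattice}, the monodromy $A$ of $\Lambda=H_1(\bar T_c,\Z)$ is conjugate to $A_k$.

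The torus $T_c$ is a connected cyclic covering of $\bar T_c$. Its homology is the kernel $\Lambda'$ of a surjective homomorphism $\Lambda\to\Z_k$. This homomorphism is the restriction of the one which classifies the covering $M\setminus\{0\}\to(M\setminus\{0\})/\Z_k$, so it is invariant under $A$. Hence $(A-1)\Lambda\subset\Lambda'$. Since $\det(A_k-1)=k$, both subgroups have index $k$, and they coincide. The isomorphism $A-1:\Lambda\to\Lambda'$ commutes with $A$. The monodromy of $T_c$ is therefore also conjugate to $A_k$.
\end{proof}

\begin{corollary}
Every integer $\leq2$ is the trace of the local monodromy of a real-analytic integrable system around an isolated singular fiber of dimension two. If $A\in SL(2,\Z)$ is hyperbolic, then $A$ or $-A$ is conjugate over $\Q$ to such a monodromy.
\end{corollary}

\begin{proof}
The traces $2,1,0,-1,-2$ are those of Kodaira's fibers $I_1$, $II$, $III$, $IV$, $I_0^*$, the symplectic form being the real part of a holomorphic one. The other traces are given by Theorem \ref{main}. Two hyperbolic elements of $SL(2,\Z)$ with the same trace have the same irreducible characteristic polynomial, and so are conjugate over $\Q$.
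\end{proof}

\begin{remark}
The result is a property of the polynomial germ itself. Its Milnor fiber $N_c$ is a torus with $k$ holes, and the eigenvalues of $A_k$ occur in the monodromy of $H_1(N_c,\Z)$, of which $H_1(T_c,\Z)$ is a quotient. No positive power of $A_k$ fixes a non-zero cycle. Hence no action variable is single-valued on a finite covering of $D^*$, and no non-trivial Hamiltonian circle action on $M$ preserves $F$.
\end{remark}

\subsection{An algebraically integrable system}\label{k3}

The complexified fibers of the preceding systems were not required to be abelian surfaces. We now show that hyperbolic local monodromy also exists in a projective family of abelian surfaces.

\begin{theorem}\label{alg}
There are a smooth projective fourfold $X$, a holomorphic symplectic form on $X$ and a Lagrangian fibration $f:X\to\mathbb P^2$, all defined over $\R$, with the following properties. The general fiber of $f$ is the Jacobian of a curve of genus two. The real integrable system $F:X(\R)\to\R\mathbb P^2$ has an isolated critical value whose fiber has dimension at most two. The neighboring fibers are connected, and the local monodromy is $A_9$, of trace $-7$.
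\end{theorem}

\begin{proof}
\emph{The system.} The two cubics $zy^2+x^3\pm iz^3=0$ are smooth. They meet only at $(x:y:z)=(0:1:0)$, with multiplicity nine. The double plane
\[
\tilde w^2+(zy^2+x^3)^2+z^6=0
\]
therefore has a single singular point, of type $A_{17}$. Its minimal resolution is a K3 surface $Y$ defined over $\R$. Let $H$ be the pull-back of the class of a line. Then $H^2=2$, and the curves of $|H|\simeq\mathbb P^2$ are the pull-backs of the lines.

We fix a polarization of $Y$ defined over $\R$. Let $X$ be the moduli space of semistable one-dimensional sheaves on $Y$ with first Chern class $H$ and Euler characteristic $1$. All these sheaves are stable, because a proper subsheaf with the same slope would have an Euler characteristic strictly between $0$ and $1$.

We use the following facts on this Beauville-Mukai system \cite{mukai,beauville,HL}. The space $X$ is a smooth projective fourfold, and a holomorphic two-form on $Y$ induces a symplectic form on it. The support map $f:X\to|H|$ is a Lagrangian fibration. Its fiber over a smooth curve $C$ is $\operatorname{Pic}^2C$, and its fiber over a reduced curve consists of the stable torsion-free sheaves of rank one. Near a line bundle on a reduced curve, $X$ is the relative Picard scheme of the family, so $f$ is smooth there. All the fibers of $f$ have dimension two \cite{matsushita}. The construction is defined over $\R$, and the real locus $X(\R)$ is a closed symplectic four-manifold.

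Let $C_c$ be the curve above the line $z=ay+bx$. In the chart $y=1$, with $\tilde w=iw$, it is given by
\[
w^2=(x^3+bx+a)^2+(bx+a)^6 .
\]
For small $c$, the six zeros of the right-hand side are small. Near the origin, the cubic $z+x^3+iz^3=0$ is the graph $z=-\varphi(x)$, with $\varphi=x^3-ix^9+O(x^{15})$. The equation therefore has the form $w^2=e\,p_cp_c^*$ of Sec. \ref{GM}, with $k=9$.

\emph{The fibers with $a\neq0$.} By Lemma \ref{roots}, $C_c$ is smooth. The part of $C_c$ above $\R\mathbb P^1$ is a single circle. It cuts $C_c$ into two one-holed tori, which are exchanged by the complex conjugation $\sigma$. Hence
\[
H_1(C_c,\Z)=H_1(\Sigma_c,\Z)\oplus\sigma H_1(\Sigma_c,\Z).
\]
It follows that the real locus of the Jacobian is a connected torus, whose cycles are the classes $\gamma+\sigma\gamma$ with $\gamma\in H_1(\Sigma_c,\Z)$. Translation by the canonical class identifies it with $F^{-1}(c)$. The periods of these cycles with respect to the real forms $(1,x)\,dx/\tilde w$ make up the group $2\mathcal P_c$.

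\emph{The fibers with $a=0$, $b\neq0$.} The line now passes through the singular point and cuts out on the double plane an ordinary node, with two conjugate branches. The curve $C_c\subset Y$ is a cycle of $18$ smooth curves: the strict transform and the $17$ exceptional curves. Conjugation preserves the strict transform and exchanges the two nodes of $C_c$ which lie on it. It thus acts on the cycle as a reflection which fixes no node.

Suppose that a real point of $f^{-1}(c)$ is not locally free at some node. Then it is not locally free at the conjugate node either. Separating these two nodes disconnects the cycle, so the sheaf is decomposable, which contradicts stability. All the real points of $f^{-1}(c)$ are therefore line bundles. We conclude that $F$ is a proper submersion over the whole of $D^*$, and so a bundle of connected tori.

\emph{The monodromy.} For all $c\in D^*$, the forms $(1,x)\,dx/\tilde w$ are a basis of sections of the dualizing sheaf of $C_c$, and this basis depends analytically on $c$. The dual basis of $H^1(C_c,\mathcal O)$ defines two commuting vector fields on $F^{-1}(D^*)$, which span the tangent spaces of the tori. Their period lattice is continuous on $D^*$ and equals $2\mathcal P_c$ for $a\neq0$. By Proposition \ref{lattice}, the monodromy is $A_9$. In particular, $c=0$ is a critical value.
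\end{proof}

\begin{remark}
The monodromy theorem applies to the restriction of $f$ to every holomorphic disc through $c=0$ which is not contained in the discriminant. There is no conflict with Theorem \ref{alg}, because the real loop is not a small circle in such a disc. Near the origin, the discriminant consists of the line $a=0$, of the curve $x\mapsto(x\varphi'-\varphi,-\varphi')$, and of the conjugate curve. The last two have no real point except the origin. They are absent from the real bifurcation diagram, but their relative position produces the $k-1$ half-twists of Lemma \ref{braid}.
\end{remark}

\section{Conclusion}\label{conc}

We have shown that local Hamiltonian monodromy need not be quasi-unipotent, either at an isolated singular point of a polynomial system or in an algebraically completely integrable one. In both cases it is still computed from the Gauss-Manin connection of a Riemann surface, but it does not obey the restrictions satisfied by one-parameter degenerations. A classification of the degenerate singularities of analytic systems with two degrees of freedom must therefore go beyond circle actions and Kodaira's list.

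We have not determined all the local monodromies. Our hyperbolic examples have negative eigenvalues, and we do not know whether an isolated singular point of an analytic system can give a trace $\geq3$. We also do not know which integral conjugacy classes occur for a given negative trace. Finally, the polynomials (\ref{defF}) are closely related to integrable spin chains, and it would be interesting to locate their singularities in a physical model, as was done for the $A_2$ singularity in Ref. \cite{EGMS}.

\end{document}
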